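\documentclass[a4paper,UKenglish]{lipics-v2018}
\usepackage{microtype}

\title{Generic cameras force colorful incidences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{Theory of computation $\rightarrow$ Randomness, geometry and discrete structures}
\keywords{Incidence geometry, image consistency, non-central cameras, entropy, valuations}
\nolinenumbers
\hideLIPIcs

\theoremstyle{plain}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Li{\mathcal{L}}
\newcommand\Or{\mathcal{O}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
Bukh, Goaoc, Hubard and Trager asked when the $k$-consistency of a colored set of lines forces a concurrence of more than $k$ colors. We show that it does as soon as the cameras are generic and the images are not exponentially large. For every algebraic camera model, central or not, $N$ rays that are $(C\log N)$-consistent have a colorful incidence. For pinhole cameras with $n$ rays each, $3$-consistency suffices once there are $C\log n$ cameras, and this is optimal up to the constant. For generic smooth cameras, $3$-consistency suffices whatever the size of the finite images.
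\end{abstract}

\section{Introduction}

Several photographs are consistent when one scene explains them all, and one would like to certify this by inspecting a few photographs at a time. For convex silhouettes, three at a time is enough~\cite{THP}. Without convexity, Bukh, Goaoc, Hubard and Trager~\cite{BGHT} built $k+1$ finite images of which any $k$ are consistent, although not a single point of space is compatible with all of them. Their examples are very large and use pinhole cameras. We prove that for generically placed cameras, of any algebraic design, exponential size is unavoidable.

\subparagraph{Problem statement.}

We use the terminology of~\cite{BGHT}. Throughout, $\Li=\Li_1\cup\dots\cup\Li_m$ is a finite, nonempty set of pairwise distinct lines in $\R^d$. The class $\Li_i$ has color $i$ and stands for the rays of the $i$th image. For a set $S$ of colors, an \emph{$S$-incidence} is a point lying on a line of each color of $S$. It is a \emph{$k$-incidence} if $|S|=k$, and it is \emph{colorful} if $|S|=m$.

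\begin{definition}
Let $3\le k\le m$. We call $\Li$ \emph{$k$-consistent} if, whenever $|S|=k$, each line with its color in $S$ passes through an $S$-incidence. A line is \emph{good} if it passes through a colorful incidence, and \emph{bad} otherwise.
\end{definition}

\begin{problem}[{\cite[Problem 3]{BGHT}}]\label{p}
Find conditions under which a $k$-consistent set of lines must have a $(k+1)$-incidence.
\end{problem}

\subparagraph{Setting.}

A \emph{camera model} is a pair $(A,B)$ of linearly independent real forms of the same degree in $d+1$ variables. A matrix $g\in GL_{d+1}(\R)$ places a \emph{camera} of this model. Its \emph{rays} are the lines of $\PP^d\supset\R^d$ on which the forms $A(gx)$ and $B(gx)$ are linearly dependent. The cameras $g_1,\dots,g_m$ are \emph{generic} if their entries are algebraically independent over the field generated by the coefficients of $A$ and $B$. Almost every placement is generic.

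Since $\Li_i$ may be any finite set of rays, this definition covers every imaging system whose rays are the fibers of a rational map: take two independent coordinates of the map. It covers in particular the pinhole, two-slit and curve-and-secant cameras considered in~\cite{BGHT}. In each of these all rays meet a fixed line of $\PP^3$, and one can take for $A,B$ the equations of that line. Pinholes with algebraically independent coordinates are the centers of generic cameras of the model $(x_1,x_2)$, because a center prescribes only one column of $g^{-1}$, up to scale.

\subsection{Results}

We answer Problem~\ref{p} for generic cameras. In each case we obtain a colorful incidence, however many colors there are.

\subparagraph{Algebraic cameras.}

For every camera model there is a constant $C$ such that a $k$-consistent set of $N$ rays of generic cameras has a colorful incidence whenever $k\ge C\ln N$ (Theorem~\ref{t:model}). For pinholes, this threshold is optimal up to a factor $O(\ln\ln N)$. The proof rests on an inequality for nonlinear projections (Theorem~\ref{t:collide}): generic members of a separating family of rational functions, however many we take, identify only $O(n\ln n)$ pairs of an $n$-point set, provided that we count disjoint pairs for each function.

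\subparagraph{Pinhole cameras.}

For generic pinholes, $3$-consistency is enough. In an image with $n$ rays, the proportion of bad rays is then $O(\frac{\ln n}{m})$ (Theorem~\ref{t:pinhole}). Thus $C\ln n$ views force a colorful incidence, whereas $\log_3 n$ views do not (Proposition~\ref{p:grid}).

\subparagraph{Smooth cameras.}

If the shape of each camera is generic too, the size restriction disappears. Every finite $3$-consistent set of rays has a colorful incidence, and the proportion of bad rays is $O(1/m)$ (Theorem~\ref{t:smooth}). So some special geometry of the cameras is necessary for examples like those of~\cite{BGHT}, as its authors suspected.

\subsection{Related work}

\subparagraph{In computer vision.}

Apart from the convex case~\cite{THP}, the positive results we know are those of~\cite{BGHT}. They concern very small configurations with four colors, or lines in $\R^k$ whose $k$-incidences span the whole space. The exponential bound obtained there in the latter case says nothing in $\R^3$ once $k>3$. Cameras as algebraic families of lines are studied in~\cite{PST}, and cameras as arbitrary families of rays in~\cite{GN}.

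\subparagraph{Discrete geometry.}

The closest earlier work concerns \emph{linear} projections. R\'enyi~\cite{Renyi} and Heppes~\cite{Heppes} showed that $n+1$ parallel X-rays determine $n$ points. Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'y and \v{S}kovro\v{n}~\cite{MPS} proved that $O(\log n\log\log n)$ generic directions suffice in the plane; see~\cite{DWTLB,LS} for higher dimensions. We borrow from~\cite{MPS} the encoding of collisions by one matching per projection. We also need a weighted estimate for linear projections, which we prove as Lemma~\ref{l:linear}. Our subject is the nonlinear case, where the configuration no longer solves a linear system and may degenerate when the cameras move. For X-rays from point sources, introduced in the discrete setting by Dulio, Gardner and Peri~\cite{DGP}, we know of no earlier logarithmic bound.

Charging a matching to the merging of classes is familiar from two-query locally decodable codes~\cite{DS}. Theorem~\ref{t:smooth} is in the spirit of the bounds on unit distances for typical norms~\cite{Mat,ABS}, and its random ordering argument is standard in bootstrap percolation~\cite{Rei}.

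\section{Algebraic cameras}\label{s:model}

Our first goal is the following statement.

\begin{theorem}\label{t:model}
For every camera model there is a constant $C$ with the following property. Let $\Li$ be a $k$-consistent set of $N$ lines, where $\Li_1,\dots,\Li_m$ consist of rays of $m$ generic cameras of that model. If $k\ge C\ln N$, then $\Li$ has a colorful incidence.
\end{theorem}

\noindent
Suppose that $m>k$ and that every class has at most $n\ge2$ lines. Applying the theorem to $k+1$ of the colors, we get a $(k+1)$-incidence as soon as $k\ge C'\ln n$.

\subparagraph{Nonlinear projections.}

Let $F$ be a field. Let $P,Q\in F[x_0,\dots,x_d,t_1,\dots,t_e]$ be homogeneous of the same degree in $x$. For vectors $x,y$ over an extension of $F$, define the polynomials in $t$
\[ P_x=P(x,\cdot),\qquad Q_x=Q(x,\cdot),\qquad \Delta_{x,y}=P_xQ_y-P_yQ_x. \]
We call $(P,Q)$ \emph{separating} if, over every extension of $F$, we have $Q_x\neq0$ for all $x\in\PP^d$ and $\Delta_{x,y}\ne0$ for all distinct $x,y\in\PP^d$. In other words, the rational functions $r_x=P_x/Q_x$ are well defined and pairwise distinct. A parameter $\theta$ \emph{confuses} $x$ and $y$ if $\Delta_{x,y}(\theta)=0$.

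\begin{theorem}\label{t:collide}
For every separating pair $(P,Q)$ there is a constant $C_0$ with the following property. Let $K$ be an extension of $F$, and let $\theta_1,\dots,\theta_m\in K^e$ have coordinates that are algebraically independent over $F$. Let $X\subset\PP^d(K)$ have $n$ points. For each $i$, let $M_i$ be a matching on $X$ whose pairs are confused by $\theta_i$. Then
\[ |M_1|+\dots+|M_m|\le C_0\,n\ln n. \]
\end{theorem}

\noindent
The set $X$ is arbitrary, and may depend on the $\theta_i$. We postpone the proof to Section~\ref{s:collide}.

A camera model yields the pair $P(x,g)=A(gx)$, $Q(x,g)=B(gx)$, with the entries of $g$ as parameters. This pair is separating. Indeed, for distinct points $x,y$ the linear map $g\mapsto(gx,gy)$ is surjective, and the polynomials $B(u)$ and $A(u)B(v)-A(v)B(u)$ are nonzero. A camera confuses any two points of one of its rays.

\subparagraph{Bad lines.}

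The consistency assumption enters through a simple observation.

\begin{lemma}\label{l:bad}
In a $k$-consistent set, every bad line contains at least $k$ distinct $k$-incidences.
\end{lemma}
\begin{proof}
Suppose that a bad line of color $i$ contains fewer. At each of them choose a missing color. Some set $S$ of $k$ colors contains $i$ and all the chosen colors, and the line has no $S$-incidence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
Suppose that all lines are bad. By taking $C$ large we may assume that $k\ge\deg A+2$. Let $X$ be the set of $k$-incidences, so that $|X|\le N^2$. Let $X_i$ consist of the points of $X$ lying on a line of $\Li_i$. Then $\sum_i|X_i|\ge k|X|$.

Call $x$ a \emph{base point} of $g_i$ if $A(g_ix)=B(g_ix)=0$. A base point is confused by $g_i$ with every point, and on the other points confusion is an equivalence relation. A ray either consists of base points or contains at most $\deg A$ of them. By Lemma~\ref{l:bad}, every equivalence class of non-base points of $X_i$ therefore has at least two elements. Add the base points of $X_i$ to any one class; if there is no class, let them form one. This partitions $X_i$ into sets of at least two pairwise confused points, so there is a matching $M_i$ of confused pairs with $|M_i|\ge|X_i|/3$. Theorem~\ref{t:collide} gives $k\le3C_0\ln|X|\le6C_0\ln N$, a contradiction for $C>6C_0$.
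\end{proof}

\section{Pinhole cameras}\label{s:pinhole}

A \emph{pinhole configuration} with centers $c_1,\dots,c_m\in\R^d$ is a set $\Li$ in which every line of $\Li_i$ contains $c_i$ and no other center. For these, we can lower $k$ all the way to $3$.

\begin{theorem}\label{t:pinhole}
For every $d\ge3$ there is a constant $C$ with the following property. Let $\Li$ be a $3$-consistent pinhole configuration in $\R^d$ whose centers have algebraically independent coordinates over $\Q$. Then a color class with $n$ lines contains at most $C\,\frac{n\ln n}{m}$ bad lines. In particular, $\Li$ has a colorful incidence if $m>C\ln\min_i|\Li_i|$.
\end{theorem}

\begin{proof}
Say that the class is $\Li_1$ and has $b$ bad lines. Let $\ell\in\Li_1$ be bad and let $j\neq1$. We claim that the plane $\Pi$ spanned by $\ell$ and $c_j$ contains a second line of $\Li_1$.

Some $\ell'\in\Li_j$ meets $\ell$, at a point $z$. We have $z\ne c_j$, so $\ell'\subset\Pi$. As $c_1\notin\ell'$, every line of $\Li_1$ that meets $\ell'$ lies in $\Pi$. If $\ell$ were the only such line, then for each further color $h$ the $\{1,j,h\}$-incidence on $\ell'$ would be $z$. Then $z$ would be colorful. This proves the claim.

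Now regard $\Li_1$ as a set of $n$ points in the image space $\PP^{d-1}$ of lines through $c_1$. The epipoles $[c_j-c_1]$ do not belong to this set, and they are the centers of $m-1$ generic cameras of the model $(x_1,x_2)$ in $\PP^{d-1}$. The lines through the $j$th epipole partition $\Li_1$. By the claim, every bad element lies in a part of size at least two. So each of the $m-1$ cameras has a matching of at least $b/3$ confused pairs, and Theorem~\ref{t:collide} gives $(m-1)b\le3C_0n\ln n$.
\end{proof}

\begin{remark}
Theorem~\ref{t:collide} also shows that $O(\ln n)$ generic pinholes determine every scene of at most $n\ge2$ points, with no correspondences between the images. Indeed, suppose that two different such scenes avoid the centers and have equally many points on each line through each center. Their symmetric difference $X$ has, for every camera, a perfect matching of confused pairs. Hence $m\le2C_0\ln(2n)$.
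\end{remark}

\section{Collisions of nonlinear projections}\label{s:collide}

This section contains the proof of Theorem~\ref{t:collide}. All random variables take finitely many values. We write $H$ for entropy and $I$ for mutual information, with natural logarithms. Let $\err(Y\mid W)$ be the least probability of error when $Y$ is guessed by a function of $W$. Thus $\err(Y)=1-\max_y\Pr[Y=y]$, and
\[ \err(Y)\le-\ln(1-\err(Y))\le H(Y). \]

\begin{lemma}\label{l:linear}
Let $K$ and $\theta_1,\dots,\theta_m$ be as in Theorem~\ref{t:collide}. Let $Z\in K[t_1,\dots,t_e]$ be a random polynomial of degree less than $a$ in each variable, and put $D=a^e$. Then
\[ \sum_{i=1}^m\err\bigl(Z\mid Z(\theta_i)\bigr)\le8D\,H(Z). \]
\end{lemma}

\noindent
We first deduce the theorem, and then return to the lemma.

\subsection{Proof of Theorem~\ref{t:collide}}

We send the parameters $\theta_j$ to the origin one after the other and follow the points of $X$. Two points matched in $M_j$ may merge before the turn of $\theta_j$ comes. Near a merger the problem is linear, and Lemma~\ref{l:linear} applies. If they do not merge earlier, then their rational functions gain contact at the origin at step $j$, and this cannot happen too often.

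Assume that $n\ge2$. Let $\delta$ bound the degrees of $P$ and $Q$ in each $t_s$, and put $D=(2\delta+1)^e$. For a partition $\Pi$ of $X$, set
\[ S(\Pi)=\sum_{Y\in\Pi}|Y|\ln|Y|\in[0,n\ln n]. \]
Splitting a block $Y$ into the fibers of a map $f$ lowers $S$ by $|Y|\,H(f)$, where $H(f)$ is the entropy of $f$ at a uniform point of $Y$. A matching on $Y$ whose pairs join distinct fibers has at most $|Y|\err(f)\le|Y|H(f)$ pairs, since each pair has a point outside a fixed largest fiber. Consequently:
\begin{itemize}
\item[$(*)$] If $\Pi'$ refines $\Pi$, then a matching whose pairs are separated by $\Pi'$ but not by $\Pi$ has at most $S(\Pi)-S(\Pi')$ pairs.
\end{itemize}

\subparagraph{Degeneration.}

Order $\Z^e$ lexicographically and let $F_j=F(\theta_{j+1},\dots,\theta_m)$. We define fields $K_j\supseteq F_j$ and points $x^{(j)}\in\PP^d(K_j)$ for $x\in X$, starting from $K_0=K$ and $x^{(0)}=x$.

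At step $j$, consider the valuation on $F_{j-1}=F_j(\theta_j)$ that is trivial on $F_j$ and gives the monomial $\theta_j^\nu$ the value $\nu$. A valuation extends to every field extension (Chevalley's theorem, see~\cite[Chapter 3]{EP}). Let $v$ be an extension to $K_{j-1}$, with valuation ring $\Or$. Let $K_j$ be the residue field, which contains $F_j$, and denote reduction by a bar. Scale $x^{(j-1)}$ so that its coordinates lie in $\Or$ and one of them is a unit, and let $x^{(j)}$ be its reduction.

For $i>j$, the coordinates of $\theta_i$ lie in $F_j$, so confusion by $\theta_i$ survives step $j$. Hence a pair $\{x,y\}\in M_i$ satisfies
\begin{equation}\label{e:survive}
\Delta_{x^{(j)},y^{(j)}}(\theta_i)=0\qquad\text{for all }j<i.
\end{equation}
We call this pair \emph{dead} if $x^{(i-1)}=y^{(i-1)}$, and \emph{alive} otherwise.

\subparagraph{Dead pairs.}

Let $\Pi_j$ be the partition of $X$ according to the value of $x^{(j)}$. These partitions get coarser as $j$ grows. Every dead pair of $M_i$ \emph{dies} at a unique step $j<i$, meaning that it is separated by $\Pi_{j-1}$ but not by $\Pi_j$.

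Fix $j$ and a block of $\Pi_j$. In this paragraph, $P_x,Q_x,r_x$ and $\Delta_{x,y}$ refer to the points $x^{(j-1)}$ and $y^{(j-1)}$. We scale all points of the block so that one and the same coordinate equals $1$ and they reduce to the same vector $z$. Extend $v$ to $K_{j-1}(t)$ by the Gauss valuation, which assigns to a polynomial the least value of its coefficients. Every $Q_x$ reduces to $Q_z\ne0$, so $v(Q_x)=0$.

Let $Y$ be a subset of the block that is a union of at least two blocks of $\Pi_{j-1}$. Fix $x_0\in Y$, and choose $\varpi\in K_{j-1}$ with $v(\varpi)=\min_{x\in Y}v(r_x-r_{x_0})$. This minimum is finite because $(P,Q)$ is separating. For $x\in Y$ define
\[ f_x=Q_z^2\cdot\overline{(r_x-r_{x_0})/\varpi}=\overline{\Delta_{x,x_0}/\varpi}\ \in K_j[t]. \]
The second expression shows that $f_x$ has degree at most $2\delta$ in each variable. The first shows that
\[ f_x-f_y=\overline{\Delta_{x,y}/\varpi}\qquad(x,y\in Y). \]
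The map $f$ is constant on the blocks of $\Pi_{j-1}$, and is not constant on $Y$.

Let $i>j$ and let $\{x,y\}\in M_i$ lie in $Y$. By~\eqref{e:survive}, $f_x(\theta_i)=f_y(\theta_i)$. If $f_x\neq f_y$, then any rule for guessing the polynomial from its value at $\theta_i$ fails at $x$ or at $y$. Apply Lemma~\ref{l:linear} to $Z=f_x$, with $x$ uniform in $Y$. It shows that $f$ separates at most $8D|Y|H(f)$ of the pairs of $M_{j+1},\dots,M_m$ lying in $Y$.

We start with $Y$ a block of $\Pi_j$, split it into the fibers of $f$, and repeat within each fiber until we reach $\Pi_{j-1}$. Every pair dying at step $j$ is separated by one of these splits. So at most $8D\,(S(\Pi_j)-S(\Pi_{j-1}))$ pairs die at step $j$, and there are at most $8Dn\ln n$ dead pairs in all.

\subparagraph{Alive pairs.}

For a polynomial in $t$, let $\ord$ be its least exponent, with $\ord0=\infty$. This extends to a valuation on rational functions. Put
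\[ o_j(x,y)=\ord\bigl(r_{x^{(j)}}-r_{y^{(j)}}\bigr)=\ord\Delta_{x^{(j)},y^{(j)}}-\ord Q_{x^{(j)}}-\ord Q_{y^{(j)}}. \]
The finite values of $o_j$ lie in $E=\{-2\delta,\dots,2\delta\}^e$. For $\lambda\in E$, the relation $o_j(x,y)>\lambda$ is an equivalence relation on $X$. Let $\Lambda_{j,\lambda}$ be the corresponding partition.

Reduction can only increase the order of a polynomial with coefficients in $\Or$. Let $U_j$ be the set of points $x$ with $\ord Q_{x^{(j)}}\neq\ord Q_{x^{(j-1)}}$. The polynomials $Q_{x^{(j)}}$ are never zero and have at most $D$ possible orders. Hence $\sum_j|U_j|\le Dn$, and at most $Dn$ pairs belong to some $M_j$ and meet the corresponding $U_j$.

For $x,y\notin U_j$ we have $o_j(x,y)\ge o_{j-1}(x,y)$. We claim that this inequality is strict if $\{x,y\}$ is an alive pair of $M_j$. Write $\Delta_{x^{(j-1)},y^{(j-1)}}=\sum_\nu a_\nu t^\nu$ with $a_\nu\in\Or$. This polynomial is nonzero; let $\mu$ be its order. By~\eqref{e:survive} it vanishes at $\theta_j$, so
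\[ a_\mu=-\sum_{\nu>\mu}a_\nu\,\theta_j^{\nu-\mu}. \]
Every term on the right has positive valuation. Thus $\overline{a_\mu}=0$, which proves the claim. We charge such a pair to $\lambda=o_{j-1}(x,y)\in E$.

Fix $\lambda$, and obtain $\Lambda'$ from $\Lambda_{j-1,\lambda}$ by turning each point of $U_j$ into a singleton. Each such move lowers $S$ by at most $1+\ln n$. The partition $\Lambda'$ refines $\Lambda_{j,\lambda}$, and the pairs of $M_j$ charged to $\lambda$ are separated by $\Lambda'$ but not by $\Lambda_{j,\lambda}$. By $(*)$, their number is at most
\[ S(\Lambda_{j,\lambda})-S(\Lambda_{j-1,\lambda})+|U_j|(1+\ln n). \]
Summing over $j$ and $\lambda$, and adding the other pairs, we obtain
\[ \sum_j|M_j|\le8Dn\ln n+Dn+|E|\bigl(n\ln n+Dn(1+\ln n)\bigr). \]
As $n\ge2$, this proves Theorem~\ref{t:collide}.

\subsection{Proof of Lemma~\ref{l:linear}}

If $G$ is a function of a distribution, $G(Y\mid W)$ denotes the average of $G$ over the conditional distributions of $Y$ given $W$. This agrees with the notation for $H$ and $\err$. Guessing the entries of a tuple one by one gives
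\begin{equation}\label{e:union}
\err(Y_1,\dots,Y_s\mid W)\le\sum_c\err(Y_c\mid W,Y_1,\dots,Y_{c-1}).
\end{equation}

\subparagraph{Three inequalities.}

Let $\varphi(p)=p+p\ln(1/p)$. On $[0,1]$ this function is increasing, with $p\le\varphi(p)\le1$. Define $\Psi(Y)=\varphi(\err(Y))$.

\begin{lemma}\label{l:ineq}
For all random variables $U,V,W$:
\begin{enumerate}
\item $\Psi(U)\le2H(U)$;
\item $\Psi(U)+\Psi(V\mid U)-\Psi(U,V)\ge\ln2\cdot\min\{\err(U),\err(V\mid U)\}$;
\item $\err(V\mid W)\le2\err(V\mid U,W)+2I(U;V\mid W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=\err(U)$. If $p\ge\frac12$, then $H(U)\ge\ln2>\frac12$. Otherwise
\[ H(U)\ge p\ln\tfrac1p+(1-p)\ln\tfrac1{1-p}\ge p\ln\tfrac1p+\tfrac p2. \]
This proves the first item.

For the second, let $u_0$ be a most likely value of $U$. Put $q=\err(V\mid U=u_0)$ and $w=(1-p)q$, and write $\err(V\mid U)=w+w'$, where $w'\ge0$ is the contribution of the other values of $U$. Then $\Psi(V\mid U)\ge(1-p)\varphi(q)+w'$ and $\err(U,V)\le p+w$. The left-hand side is therefore at least
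\[ \varphi(p)+(1-p)\varphi(q)-\varphi(p+w)+w'=p\ln\frac{p+w}p+w\ln\frac{p+w}q+w', \]
where a term with a vanishing factor $p$ or $w$ is zero. The second term is nonnegative because $p+w\ge q$. The first is at least $\ln2\cdot\min\{p,w\}$. The item follows.

For the third, we may average over $W$ and so assume that it is constant. Let $\rho$ be the joint law of $(U,V)$ and $\rho'$ the product of its marginals. From $-\ln x\ge1-x$ we get
\[ I(U;V)=-2\sum\rho\ln\sqrt{\rho'/\rho}\ \ge\ \sum\bigl(\sqrt\rho-\sqrt{\rho'}\bigr)^2. \]
Let $\mathcal E$ be the event that the best guess of $V$ from $U$ fails. Then $\rho(\mathcal E)=\err(V\mid U)$ and $\rho'(\mathcal E)\ge\err(V)$. Summing $\rho'\le2\rho+2(\sqrt\rho-\sqrt{\rho'})^2$ over $\mathcal E$ completes the proof.
\end{proof}

\subparagraph{The potential.}

Choose an $F_0$-linear map $K\to F_0=F(\theta_1,\dots,\theta_m)$ that is injective on the finitely many coefficients of the possible values of $Z$ and on the possible values of all the $Z(\theta_i)$. Apply it to the coefficients and clear denominators. This changes neither side of the inequality to be proved, so we may assume that the coefficients lie in the polynomial ring $R=F[\theta_1,\dots,\theta_m]$.

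Give $t_s$ the weight $a^{s-1}$. The monomials of degree less than $a$ in each variable then have the weights $0,\dots,D-1$, each exactly once. Let $u_r$ be the one of weight $r$. Write $Z=\sum_rZ_ru_r$ and $Z_{[r]}=(Z_0,\dots,Z_{r-1})$, and define
\[ \Phi(Z)=2\sum_{r=1}^{D-1}H(Z_{[r]})+3D\bigl(2H(Z)-\Psi(Z)\bigr). \]
By Lemma~\ref{l:ineq}, $0\le\Phi(Z)\le8DH(Z)$. We prove by induction on $j$ that every such $Z$ satisfies
\[ \sum_{i\le j}\err(Z\mid Z(\theta_i))\le\Phi(Z). \]
The case $j=0$ is clear.

\subparagraph{Slicing.}

Grade $R$ by giving the $s$th coordinate of $\theta_j$ the weight $a^{s-1}$, and all other variables the weight $0$. Decomposing the coefficients into homogeneous parts gives a finite sum $Z=Z^0+Z^1+\cdots$. We write $Z^{<c}$ and $Z^{>c}$ for the tuples of earlier and later slices.

For $i<j$, the value $Z^c(\theta_i)$ is the part of $Z(\theta_i)$ of weight $c$. By~\eqref{e:union} and the induction hypothesis, applied to the conditional laws of the slices,
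\[ \sum_{i<j}\err(Z\mid Z(\theta_i))\le\sum_c\sum_{i<j}\err\bigl(Z^c\mid Z^c(\theta_i),Z^{<c}\bigr)\le\sum_c\Phi(Z^c\mid Z^{<c}). \]
It remains to show that
\begin{equation}\label{e:step}
\err(Z\mid Z(\theta_j))\le\Phi(Z)-\sum_c\Phi(Z^c\mid Z^{<c}).
\end{equation}

Fix $c$, and condition on a value of $Z^{<c}$ throughout this paragraph. Put
\[ \alpha=\err(Z^c),\qquad\beta=\err(Z^{>c}\mid Z^c),\qquad I_r=I\bigl(Z^c;Z_{[r]}^{>c}\mid Z_{[r]}^c\bigr). \]
The part of $Z(\theta_j)$ of weight $c+r$ is $\sum_su_s(\theta_j)Z_s^{c+r-s}$. The terms with $s>r$ are known from $Z^{<c}$, and those with $s<r$ are determined by $Z_{[r]}^{>c}$. So $Z_r^c$ is a function of $Z(\theta_j)$ and $Z_{[r]}^{>c}$; for $r=0$ it is a function of $Z(\theta_j)$ alone. By~\eqref{e:union} and the third item of Lemma~\ref{l:ineq},
\[ \err(Z^c\mid Z(\theta_j))\le\sum_{r=1}^{D-1}\err\bigl(Z_{[r]}^{>c}\mid Z_{[r]}^c\bigr)\le2D\beta+2\sum_{r=1}^{D-1}I_r. \]
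The left-hand side is also at most $\alpha$, so we may replace $\beta$ by $\min\{\alpha,\beta\}$. Since $3\ln2>2$, the second item gives
\[ \err(Z^c\mid Z(\theta_j))\le3D\bigl(\Psi(Z^c)+\Psi(Z^{>c}\mid Z^c)-\Psi(Z^{\ge c})\bigr)+2\sum_{r=1}^{D-1}I_r. \]

Now average over $Z^{<c}$ and sum over $c$. By~\eqref{e:union}, the left-hand sides add up to at least $\err(Z\mid Z(\theta_j))$. The terms in $\Psi$ telescope to $3D\bigl(\sum_c\Psi(Z^c\mid Z^{<c})-\Psi(Z)\bigr)$. For the remaining terms, the chain rule gives
\begin{align*}
\sum_cI\bigl(Z^c;Z_{[r]}^{>c}\mid Z_{[r]}^c,Z^{<c}\bigr)
&=\sum_cH\bigl(Z^c\mid Z_{[r]}^c,Z^{<c}\bigr)-H(Z\mid Z_{[r]})\\
&=H(Z_{[r]})-\sum_cH\bigl(Z_{[r]}^c\mid Z^{<c}\bigr).
\end{align*}
Together with $H(Z)=\sum_cH(Z^c\mid Z^{<c})$, this is exactly~\eqref{e:step}. The lemma is proved.

\section{Smooth cameras}\label{s:smooth}

We now allow the rays of each camera to be perturbed freely. Let $\mathcal G$ be the manifold of lines in $\R^d$. A \emph{smooth camera} is a $C^\infty$ map $\R^{d-1}\to\mathcal G$, and its rays are its values. We use the Whitney $C^\infty$ topology.

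\begin{theorem}\label{t:smooth}
Let $d\ge3$ and $m\ge4$. The $m$-tuples of smooth cameras with the following property form a residual set. Every finite $3$-consistent set $\Li$, with $\Li_i$ made of rays of the $i$th camera, has a colorful incidence. More precisely, the number of bad lines is at most $11/m$ times the number of good lines.
\end{theorem}

\begin{proof}
Put $s=d-1$, so that $\dim\mathcal G=2s$. We measure a set of lines by the transcendence degree over $\Q$ of the ratios of their Pl\"ucker coordinates.

View the $m$ cameras as one map $\gamma$ from an $s$-dimensional manifold to $\mathcal G$. Let $W\subset\mathcal G^N$ be a submanifold. By the multijet transversality theorem~\cite[Theorem II.4.13]{GG}, for a residual set of $\gamma$ the map $(p_1,\dots,p_N)\mapsto(\gamma(p_1),\dots,\gamma(p_N))$, defined on tuples of distinct points, is transverse to $W$. If $\dim W<sN$, it therefore misses $W$. There are countably many varieties over $\Q$, and the real points of each form a finite union of manifolds of at most its dimension. So, for a residual set of $\gamma$, any $N$ distinct rays have transcendence degree at least $sN$.

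Fix such a $\gamma$ and a $3$-consistent set of $N$ rays, $b$ of which are bad. Order the rays uniformly at random. Let $\tau(\ell)$ be the transcendence degree of $\ell$ over the rays that precede it. Then $\sum_\ell\tau(\ell)\ge sN$. Two earlier lines determine their common point, and a point on one earlier line has at most one degree of freedom.

Let $\ell$ be bad. By Lemma~\ref{l:bad}, it has three distinct points each lying on two other lines. The number $h$ of these six lines that precede $\ell$ is uniform on $\{0,\dots,6\}$, and:
\begin{itemize}
\item If $h=0$, then $\tau(\ell)\le2s$. If $h=1$, then $\tau(\ell)\le s+1\le\frac32s$.
\item If $h\in\{2,3\}$, then $\ell$ contains a determined point, or meets two earlier lines at distinct points. So $\tau(\ell)\le\max\{s,2\}=s$.
\item If $h=4$, then $\ell$ contains a determined point and meets an earlier line elsewhere. So $\tau(\ell)\le1\le\frac12s$.
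\item If $h\ge5$, then $\ell$ contains two determined points, and $\tau(\ell)=0$.
\end{itemize}
The expectation of $\tau(\ell)$ is thus at most $\frac67s$.

Let $\ell$ be good, and choose $m-1$ other lines through a colorful incidence on it. The number of these that precede $\ell$ is uniform on $\{0,\dots,m-1\}$. We have $\tau(\ell)\le2s$ if there are none, $\tau(\ell)\le\frac32s$ if there is one, and $\tau(\ell)\le s$ otherwise. The expectation is at most $(1+\frac3{2m})s$.

Altogether $N\le\frac67b+(1+\frac3{2m})(N-b)$, which gives $b\le\frac{21}{2m}(N-b)$. In particular $b<N$.
\end{proof}

\section{Limits of propagation}\label{s:sharp}

We finish by examining how far these results can be improved. As in~\cite{BGHT}, our examples are projections of axis-parallel lines in a higher-dimensional grid.

\begin{proposition}\label{p:grid}
Let $q\ge3$ be prime, $m\ge q+1$ and $d\ge3$. For all centers $c_1,\dots,c_m\in\R^d$ with algebraically independent coordinates, there is a $q$-consistent pinhole configuration with fewer than $q^{m-1}$ lines per color and no colorful incidence.
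\end{proposition}
\begin{proof}
Choose nonzero vectors $v_1,\dots,v_m\in\FF_q^2$ that represent all $q+1$ directions of that plane. For a point $\nu$ of the grid $\{0,\dots,q-1\}^m\subset\R^m$, put $\sigma(\nu)=\sum_i\nu_iv_i$. Let $\Li_i$ consist of the lines parallel to the $i$th axis through the grid points with $\sigma(\nu)\notin\FF_qv_i$. There are $(q-1)q^{m-2}$ of them.

Lines of different colors meet only at grid points, and every $\sigma(\nu)$ lies in some $\FF_qv_i$. So there is no colorful incidence. Let $\ell\in\Li_i$ and let $S\ni i$ have $q$ elements. Some $v_j$ is parallel to no $v_h$ with $h\in S$. The grid points of $\ell$ are mapped by $\sigma$ onto a line parallel to $v_i$ that misses the origin. One of them is therefore mapped to a nonzero multiple of $v_j$, and it is an $S$-incidence.

Choose scalars $s_i$ and a vector $x_0\in\R^{d+1}$, algebraically independent over the coordinates of the centers. The map $\nu\mapsto[x_0+\sum_i\nu_is_i(1,c_i)]\in\PP^d$ is a generic projection that sends the direction of the $i$th axis to $c_i$. Since $d\ge3$, it keeps distinct lines distinct and skew lines skew, and no line acquires a second center. A colorful incidence in the image would thus come from pairwise intersecting lines in $m$ independent directions. Such lines are concurrent, which we have excluded.
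\end{proof}

\subparagraph{Thresholds.}

With $q=3$, the proposition shows that the number of views in Theorem~\ref{t:pinhole} has the right order. With $m=q+1$, it gives $k$-consistent sets of $N$ lines with no colorful incidence and $k\ge(1-o(1))\ln N/\ln\ln N$. We have not closed the remaining gap to Theorem~\ref{t:model}. Nor do we know whether $3$-consistency suffices for $C\ln N$ generic two-slit cameras.

\subparagraph{Some bad lines remain.}

The exceptional lines in Theorem~\ref{t:pinhole} cannot be avoided, even with $3m$ lines per color. Take a generic line $\ell$ through $c_1$, with color $1$, and three generic points $z_2,z_3,z_4$ on it. For each $h\in\{2,3,4\}$ and $j\notin\{1,h\}$, choose a generic point of the line $c_jz_h$ and add its $m$ rays. All the added lines are good. The other colors meet $\ell$ only at the points $z_h$, and $z_h$ lies on every color except $h$. So the configuration is $3$-consistent and $\ell$ is bad.

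\subparagraph{Connectedness is no substitute.}

For infinite families of lines, it is asked in~\cite{BGHT} whether $k$-consistency makes every line good when the sets of $S$-incidences are sufficiently connected. Even contractibility is not enough. Map the grid example above, for a prime $q\ge k$, to $\R^3$ by a generic linear map. The common transversals of three non-concurrent lines cover at most a surface. We can therefore move the origin to a point $o$ through which no projective line meets all the colors. Now replace each line $\ell$ by the family of lines $t\ell$, $0\le t\le1$. The result is still $k$-consistent, and for every $S$ the $S$-incidences form a set that is star-shaped about $o$. If some $y\neq o$ were colorful, the projective line $oy$ would meet an original line of every color. So $o$ is the only colorful incidence, and all lines that miss it are bad.

\end{document}
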